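\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{A determinantal proof of the three-term relations among pairings of Saalsch\"utzian ${}_4F_3(1)$ series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Green, Mishev, and Stade studied 44 functions, each a combination of two Saalsch\"utzian ${}_4F_3(1)$ series, that are permuted by the Coxeter group $W(D_6)$. They showed that any three of them are linearly related, that the relations form eighteen orbits, and that a metric on the 44 functions controls the shape of the coefficients. Their proof establishes a separate identity for each orbit.

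We prove the whole theorem from one identity, which is immediate from the definitions. Its translates form a linear system with a two-dimensional solution space, and the coefficients of every relation are $2\times2$ minors of a basis of that space. We evaluate the minors by the Pl\"ucker identity and group their gamma factors along paths in a graph. The only results assumed are the two-term invariances that are needed to define the 44 functions.
\end{abstract}

\section{Introduction}

Two-term and three-term relations among hypergeometric series of unit argument go back to Thomae \cite{T} for ${}_3F_2(1)$ series, and to Bailey \cite{Ba} and Whipple \cite{Wh} for very-well-poised ${}_7F_6(1)$ series. Formichella, Green, and Stade \cite{FGS} used the Coxeter group $W(D_6)$ to organize such relations for a combination $K$ of two Saalsch\"utzian ${}_4F_3(1)$ series. Mishev \cite{M} did the same for a second combination $L$.

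Under $W(D_6)$, the function $K$ has 32 translates and $L$ has 12. The main theorem of Green, Mishev, and Stade \cite[Theorem 5.4]{GMS}, restated as Theorem \ref{main} below, describes a relation among any three of these 44 functions. Its proof rests on eighteen identities. One follows from the definitions, six are imported from \cite{FGS} and \cite{M}, and eleven are found by elimination and trigonometric simplification. The same authors later recovered the relations in \cite{GMS2}, as limits of Roy's relations \cite{Roy} among ${}_9F_8(1)$ series.

Our proof works with pairs of functions rather than triples, and imports no three-term relation. After counting the orbits in Section 4, we proceed as follows.

\begin{enumerate}
\item[(a)] We show that all $\binom{44}{3}$ relations are instances of one formula, \eqref{master}, in which the coefficient of each function depends only on the other two.
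\item[(b)] We evaluate these coefficients by five applications of the Pl\"ucker identity. The only trigonometry needed is a product formula for two sines.
\item[(c)] We join the three functions to a common center in a graph. Each step contributes a block of four gamma factors, and counting steps gives the lengths asserted in the theorem.
\end{enumerate}

Several ingredients are not new. The starting identity is \cite[Proposition 6.1]{GMS}, and we repeat its short verification. The coordinates \eqref{coords} are a renumbering of those in \cite{GMS}, which go back to \cite{Wh}, and the $4\times4$ array of Section 2 reflects the labeling of cosets in \cite{FGS}. Producing a second solution by a shift, and taking determinants, is the classical Casoratian method. Related uses of second-order difference equations for three-term transformations appear in Gupta and Masson \cite{GM} and in van de Bult and Rains \cite{BR}.

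\section{Definitions and notation}

All functions below are meromorphic on
$$V=\{\vec x=(a,b,c,d,e,f,g)\in\mathbb C^7: e+f+g-a-b-c-d=1\}.$$
We write $S(z_1,\dots,z_n)=\prod_i\sin\pi z_i$ and $s(z_1,\dots,z_n)=\pi^{-n}S(z_1,\dots,z_n)$. Thus $s(z)=1/(\Gamma(z)\Gamma(1-z))$, and the product-to-sum formula gives
\begin{equation}\label{trig}
s(p+r,q+r)-s(p,q)=s(r,p+q+r).
\end{equation}

Let
$$F_1=F(a,b,c,d;e,f,g)=\sum_{k=0}^\infty\frac{\Gamma(k+a)\Gamma(k+b)\Gamma(k+c)\Gamma(k+d)}{k!\,\Gamma(k+e)\Gamma(k+f)\Gamma(k+g)}.$$
By Stirling's formula the terms are $O(k^{-2})$, locally uniformly on $V$. So $F_1$ is meromorphic, and has no poles other than those of its terms. Put
\begin{align*}
F_a&=F(a,1+a-e,1+a-f,1+a-g;\,1+a-b,1+a-c,1+a-d),\\
F_e&=F(1+a-e,1+b-e,1+c-e,1+d-e;\,2-e,1+f-e,1+g-e),
\end{align*}
and let $F_b$ be $F_a$ with $a$ and $b$ exchanged.

We arrange the sixteen functions $1+z-t$ in an array, with rows $z=a,b,c,d$ and columns $t=1,e,f,g$, and call them \emph{cells}. Note that $s(1+z-t)=s(t-z)$. For a row or column $p$, let $A_p$ be the product of $1/\Gamma(\kappa)$, and $\overline A_p$ the product of $1/\Gamma(1-\kappa)$, over the four cells $\kappa$ of $p$. The functions $A$, $K$, and $L$ of \cite{GMS} are
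\begin{equation}\label{KL}
A(\vec x)=A_1,\qquad K(\vec x)=\frac{A_1A_a}{S(a)}(F_1+F_a),\qquad L(\vec x)=\frac{A_1A_e}{S(e)}(F_1-F_e).
\end{equation}

\section{Known results concerning $K(\vec x)$ and $L(\vec x)$}

Let $M$ be the group generated by the permutations of $a,b,c,d$, the permutations of $e,f,g$, and the map
\begin{equation}\label{map}
\vec x\mapsto(a,b,g-c,g-d,1+a+b-f,1+a+b-e,g).
\end{equation}
Let $G_K$ (respectively $G_L$) be generated by \eqref{map} and those of the above permutations that fix $a$ (respectively $e$). We use the two-term relations
\begin{equation}\label{inv}
K(w\vec x)=K(\vec x)\quad(w\in G_K),\qquad L(w\vec x)=L(\vec x)\quad(w\in G_L),
\end{equation}
proved in \cite[Section 3]{FGS} and \cite[Sections 3 and 4]{M}. (The function $K$ of \cite{FGS} differs from ours by the $G_K$-invariant factor $S(a)\Gamma(a)$.)

Let $T=(G_K\backslash M)\cup(G_L\backslash M)$. By \eqref{inv}, we may define $J_\sigma(\vec x)=K(w\vec x)$ for $\sigma=G_Kw$, and $J_\sigma(\vec x)=L(w\vec x)$ for $\sigma=G_Lw$. Then
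\begin{equation}\label{equiv}
J_\sigma(w\vec x)=J_{\sigma w}(\vec x)\qquad(\sigma\in T,\ w\in M).
\end{equation}

We introduce coordinates $x_1,\dots,x_6$ on $V$ by setting $u=\frac12+x_1+x_2+x_3$ and
\begin{equation}\label{coords}
\begin{aligned}
a&=u+x_4+x_5+x_6,&\qquad e&=1+2x_2+2x_3,\\
b&=u+x_4-x_5-x_6,& f&=1+2x_1+2x_3,\\
c&=u-x_4+x_5-x_6,& g&=1+2x_1+2x_2.\\
d&=u-x_4-x_5+x_6,
\end{aligned}
\end{equation}
Permuting $e,f,g$ permutes $x_1,x_2,x_3$, and permuting $b,c,d$ permutes $x_4,x_5,x_6$. The map \eqref{map}, with its third and fourth entries exchanged, is $x_3\leftrightarrow x_4$. The exchange $a\leftrightarrow b$ is $(x_5,x_6)\mapsto(-x_6,-x_5)$. So $M$ is the group $W(D_6)$ of permutations of the $x_i$ with an even number of sign changes, $G_K$ is the stabilizer of the function $a$, and $G_L$ is the stabilizer of $x_1$. The central involution $w_0$ negates every $x_i$.

\section{The Coxeter group action and its orbits}

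We identify $G_Kw$ with the function $a\circ w$, and $G_Lw$ with $x_1\circ w$. Then $T$ consists of \emph{vertices} of two \emph{kinds}:
\begin{itemize}
\item the 32 \emph{$K$-vertices} $\frac12\pm x_1\pm\dots\pm x_6$ with an even number of minus signs;
\item the 12 \emph{$L$-vertices} $\pm x_i$, where we call $i$ the \emph{index}.
\end{itemize}
For a $K$-vertex $\kappa$, we let $\kappa_{ij}$ denote $\kappa$ with the signs of $x_i$ and $x_j$ changed.

The distance of \cite{GMS}, which we denote by $\delta$, now reads as follows. The distance between two $K$-vertices is the number of signs in which they differ. Any other two distinct vertices are at distance 4 if one coset meets $w_0$ times the other, and at distance 2 if not. Thus distinct $L$-vertices $\ell,\ell'$ are at distance 4 exactly when $\ell'=-\ell$, and $\delta(\kappa,\ell)$ is 2 or 4 according as $\ell$ or $-\ell$ is a term of $\kappa$. Clearly $M$ preserves $\delta$. Vertices at distance 2 are called \emph{adjacent}. The \emph{type} of a triple is the list of its three distances in weakly increasing order.

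\begin{Proposition}\label{orbits}
The $M$-orbit of an ordered triple of distinct vertices is determined by their kinds and mutual distances. There are eighteen orbits of three-element subsets of $T$, with the following representatives.
$$\begin{array}{c|c|c|c|c}
\text{type}&KKK&KKL&KLL&LLL\\\hline
222&\{a,b,c\}&\{a,b,x_1\}&\{a,x_1,x_2\}&\{x_1,x_2,x_3\}\\\hline
224&\{a,b,e-a\}&\{a,a_{12},-x_1\}&\{a,x_2,-x_1\}&\{x_1,x_2,-x_1\}\\
&&\{a,x_2,e-a\}&&\\\hline
244&\{b,c,a_{12}\}&\{b,x_1,a_{12}\}&\{x_1,x_2,a_{12}\}&\\
&&\{a,b,-x_1\}&\{a,x_1,-x_1\}&\\\hline
246&\{a,a_{12},1-a\}&\{a,-x_1,1-a\}&&\\\hline
444&\{a_{12},a_{34},a_{56}\}&\{a,e-a,-x_3\}&&
\end{array}$$
\end{Proposition}

\begin{proof}
For three $L$-vertices the first claim is clear, since $M$ can prescribe any three signs. Otherwise, move a $K$-vertex of the triple to $a$, whose stabilizer is $S_6$. Encode each remaining $K$-vertex by the set of positions of its minus signs, and each $\pm x_i$ by its sign and the set $\{i\}$. The distances determine these signs, the sizes of the two sets, and the size of their intersection. These data determine the pair up to $S_6$.

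The distances from $\kappa$ and $1-\kappa$ to any third vertex are 2 and 4, in some order. The same holds for the distances from $\ell$ and $-\ell$ to a $K$-vertex. Hence there are at most five orbits of kind $KKK$. Sorting by the distance between the two vertices of the same kind, we find at most $3+3+1$ orbits of kind $KKL$ and at most $3+1$ of kind $KLL$. Three $L$-vertices have type 222 or 224. The table realizes all of these possibilities.
\end{proof}

The $K$-vertices are the sixteen cells $\kappa$ and their opposites $1-\kappa$. In columns $1,e,f,g$, the signs of $x_1,x_2,x_3$ are ${+}{+}{+}$, ${+}{-}{-}$, ${-}{+}{-}$, ${-}{-}{+}$ respectively. In rows $a,b,c,d$, the signs of $x_4,x_5,x_6$ follow the same patterns. Put $h_\sigma(\kappa)=\frac12\delta(\sigma,\kappa)$, so that $h_\sigma(1-\kappa)=3-h_\sigma(\kappa)$. The values of $h_\sigma$ that we need are listed below; each block of four digits refers to columns $1,e,f,g$.
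\begin{equation}\label{table}
\begin{array}{c|ccc}
\sigma&\text{row }a&\text{row }b&\text{rows }c,d\\\hline
a&0111&1222&1222\\
b&1222&0111&1222\\
a_{23}=1+a-e&1011&2122&2122\\
a_{12}=1+a-g&1110&2221&2221\\
e-a&2322&1211&1211\\
1-a&3222&2111&2111\\
x_1&1122&1122&1122\\
-x_1&2211&2211&2211\\
x_2&1212&1212&1212\\
x_3&1221&1221&1221\\
x_4&1111&1111&2222
\end{array}
\end{equation}

\section{The theorem on three-term relations}

\begin{Definition}
Let
\begin{align*}
X&=s(b,c,d)+s(e-a,f,g),\\
Y&=s(b-a,c-a,d-a)+s(e-2a,f-a,g-a),\\
Z&=\frac{1}{s(f-g)}\bigl[s(f,f-e,g-a,g-b,g-c,g-d)\\
&\hspace{7em}-s(g,g-e,f-a,f-b,f-c,f-d)\bigr],\\
W&=s(b,c,d)\,Y+s(e,f-a,g-a)\,X.
\end{align*}
The functions $B_2,\dots,B_5$ and $C$ of \cite[Definition 5.1]{GMS} are
\begin{gather*}
B_2=\pi s(f-a,g-a)Y,\qquad B_3=\pi Z,\qquad B_4=\pi s(f-a,g-a)X,\\
B_5=\pi s(b,e-b)Y,\qquad C=\pi s(e-a,f-a,g-a)W.
\end{gather*}
The \emph{width} of a product counts its summands, and the \emph{length} counts the reciprocal gamma factors in each summand, a sine counting as two. Explicitly, $S(z)$, $A$, $B_k$, $C$ have widths $1,1,2,4$ and lengths $2,4,10,18$. In a product, widths multiply and lengths add.
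\end{Definition}

The statement in \cite{GMS} also allows a further function $B_1$, which we shall not need. As in the relations displayed there, a coefficient may carry a minus sign.

\begin{Theorem}[Green, Mishev, and Stade]\label{main}\
\begin{enumerate}
\item[\rm(a)] The group $M$ has eighteen orbits on the three-element subsets of $T$. Of these, two, four, seven, and five consist of subsets containing respectively zero, one, two, and three elements of $G_K\backslash M$.
\item[\rm(b)] For distinct $\sigma_1,\sigma_2,\sigma_3\in T$, there is a relation
\begin{equation}\label{rel}
\gamma_1J_{\sigma_1}+\gamma_2J_{\sigma_2}+\gamma_3J_{\sigma_3}=0
\end{equation}
in which each $\gamma_i$ is, up to sign, a product of at most one factor $S(z)$ with $z$ one of the seven entries of some $w\vec x$, at most four factors $A(w\vec x)$, and at most one factor $B_k(w\vec x)$ or $C(w\vec x)$. Here $w\in M$ may vary from factor to factor.
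\item[\rm(c)] If two triples lie in the same orbit, then a single substitution $\vec x\mapsto w\vec x$, with $w\in M$, turns a relation for the first into a relation for the second.
\item[\rm(d)] In \eqref{rel}, the width of $\gamma_i$ is $2^{\delta(\sigma_j,\sigma_k)/2-1}$, where $\{i,j,k\}=\{1,2,3\}$.
\item[\rm(e)] In \eqref{rel}, every $\gamma_i$ has length $2(p+q+r)-6$, where $pqr$ is the type of the triple.
\end{enumerate}
\end{Theorem}

Part (a) is Proposition \ref{orbits}, and part (c) follows from \eqref{equiv}. The remaining parts are proved in the next section.

\section{Derivation of the three-term relations}

\subsection{One formula for all triples}

For $\sigma,\tau\in T$, let
$$H(\sigma,\tau)=\prod_{K\text{-vertices }\kappa}\Gamma(\kappa)^{\max(h_\sigma(\kappa),\,h_\tau(\kappa))}.$$
Then $H(\sigma,\tau)\circ w=H(\sigma w,\tau w)$ for $w\in M$. Pairing each cell with its opposite gives
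\begin{equation}\label{split}
H(\sigma,\tau)=H_0\,U_\sigma U_\tau\,m(\sigma,\tau),
\end{equation}
where, with all products taken over the sixteen cells,
$$H_0=\prod\Gamma(1-\kappa)^3,\qquad U_\sigma=\prod\Gamma(\kappa)^{h_\sigma(\kappa)},\qquad m(\sigma,\tau)=\prod s(\kappa)^{\min(h_\sigma(\kappa),\,h_\tau(\kappa))}.$$

A \emph{basic triple} $(\kappa,\lambda,\ell)$ consists of two $K$-vertices and an $L$-vertex that are pairwise adjacent. We consider the following linear system over the field of meromorphic functions on $V$. It has unknowns $y_\sigma$ $(\sigma\in T)$ and one equation for each basic triple:
\begin{equation}\label{system}
H(\lambda,\ell)\,y_\kappa-H(\kappa,\ell)\,y_\lambda+s(\kappa-\lambda)H(\kappa,\lambda)\,y_\ell=0.
\end{equation}
The group $M$ permutes these equations, and does so transitively by Proposition \ref{orbits}.

\begin{Lemma}\label{two}
The family $J=(J_\sigma)$ solves \eqref{system}, and there is a second solution $J'$ that is linearly independent of $J$.
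\end{Lemma}

\begin{proof}
Put $\hat y_\sigma=y_\sigma/U_\sigma$. By \eqref{split}, the system is equivalent to
\begin{equation}\label{periodic}
m(\lambda,\ell)\,\hat y_\kappa-m(\kappa,\ell)\,\hat y_\lambda+s(\kappa-\lambda)m(\kappa,\lambda)\,\hat y_\ell=0.
\end{equation}
By \eqref{equiv}, it suffices to test $J$ on the triple $(a,b,x_4)$. For this triple, \eqref{table} reduces the equation to
$$s(a)\hat y_a-s(b)\hat y_b+s(a-b)\hat y_{x_4}=0.$$
The substitution $x_i\leftrightarrow x_{i+3}$ $(i=1,2,3)$ transposes the array and sends $F_1,F_e,e$ to $F_a,F_b,1+a-b$. Hence $J_{x_4}=A_aA_b(F_b-F_a)/S(a-b)$. By \eqref{table}, $(U_a,U_b,U_{x_4})$ is proportional to $(A_1A_a,A_1A_b,A_aA_b)$. Therefore
\begin{equation}\label{ratio}
\hat J_a:\hat J_b:\hat J_{x_4}=\frac{F_1+F_a}{s(a)}:\frac{F_1+F_b}{s(b)}:\frac{F_b-F_a}{s(a-b)},
\end{equation}
and the equation says that $(F_1+F_a)-(F_1+F_b)+(F_b-F_a)=0$.

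The coefficients of \eqref{periodic} have period $\vec v=(0,0,0,0,2,-2,0)$. So $\hat J'_\sigma(\vec x)=\hat J_\sigma(\vec x+\vec v)$ defines another solution. If $J$ and $J'$ were dependent, then by \eqref{ratio} the function $\phi=(F_1+F_a)/(F_1+F_b)$ would have period $\vec v$.

At $\vec x_0=(2,2,\frac12,\frac12,1,\frac52,\frac52)$, all parameters of $F_1,F_a,F_b$ are positive. These three functions are therefore holomorphic and positive at $\vec x_0$, and $\phi$ is holomorphic there. On the other hand, $F_a$ has a pole along the hyperplane $e=1+a$, coming from its term $k=0$ alone, while $F_1$ and $F_b$ do not. So $\phi$ has a pole along this hyperplane. Since the hyperplane contains $\vec x_0+\vec v$, the function $\phi$ does not have period $\vec v$.
\end{proof}

\begin{Proposition}\label{det}
The solution space of \eqref{system} has dimension two. It has a basis $y,y'$ for which the antisymmetric bracket defined by
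$$y_\sigma y'_\tau-y_\tau y'_\sigma=[\sigma,\tau]\,H(\sigma,\tau)$$
satisfies, for every basic triple,
\begin{equation}\label{adjacent}
[\kappa,\ell]=1,\qquad[\kappa,\lambda]=s(\kappa-\lambda).
\end{equation}
Moreover, $[\sigma,\tau]\circ w=[\sigma w,\tau w]$ for $w\in M$, and for all $\sigma,\tau,\mu\in T$,
\begin{equation}\label{master}
[\tau,\mu]H(\tau,\mu)J_\sigma+[\mu,\sigma]H(\mu,\sigma)J_\tau+[\sigma,\tau]H(\sigma,\tau)J_\mu=0.
\end{equation}
\end{Proposition}

\begin{proof}
We first show that any two basic triples are joined by a chain in which consecutive triples share two vertices. If $\ell$ and $\ell'$ are terms of $\kappa$, choose $i,j$ different from their indices. Then $(\kappa,\kappa_{ij},\ell)$ and $(\kappa,\kappa_{ij},\ell')$ are basic. So all basic triples containing $\kappa$ are joined to one another. The claim follows, because adjacent $K$-vertices lie in a common basic triple, and any two $K$-vertices are connected by changing two signs at a time.

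No coefficient in \eqref{system} is zero, and every vertex lies in a basic triple. Hence a solution is determined by its values at two vertices of any basic triple. By Lemma \ref{two}, the dimension is exactly two.

Take any basis $y,y'$. Its restrictions to a basic triple are independent, so their cross product is a nonzero multiple of the coefficient vector in \eqref{system}. That is,
$$[\lambda,\ell]=[\kappa,\ell]=\theta,\qquad[\kappa,\lambda]=\theta\,s(\kappa-\lambda)$$
for some $\theta\ne0$. Triples sharing two vertices have the same $\theta$, so $\theta$ is independent of the triple. Dividing $y'$ by $\theta$ gives \eqref{adjacent}.

A change of basis multiplies all brackets by one factor, and $M$ carries bases to bases. So $[\sigma,\tau]\circ w$ and $[\sigma w,\tau w]$ differ by a factor independent of $\sigma,\tau$, which equals 1 by \eqref{adjacent}. Finally, the left side of \eqref{master} is a $3\times3$ minor of the three dependent vectors $J,y,y'$.
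\end{proof}

\subsection{Evaluation of the brackets}

\begin{Proposition}\label{values}
For adjacent $L$-vertices we have $[\ell,\ell']=s(2\ell'-2\ell)$. Furthermore,
$$[a,-x_1]=X,\qquad[x_1,-x_1]=Z,\qquad[a,e-a]=-Y,\qquad[a,1-a]=-W.$$
\end{Proposition}

\begin{proof}
The minors attached to any four vertices satisfy the Pl\"ucker identity $\Delta_{12}\Delta_{34}=\Delta_{13}\Delta_{24}-\Delta_{14}\Delta_{23}$. Substitute \eqref{split}; the factors $H_0$ and $U_\sigma$ cancel. Let $t_1\le t_2\le t_3\le t_4$ be the four values of $h$ at a cell $\kappa$. The exponent of $s(\kappa)$ is $t_1+t_3$ in the term that pairs the two smallest values, and $t_1+t_2$ in the other two terms. After cancellation, only $s(\kappa)^{t_3-t_2}$ remains, in the former term. Reading the values from \eqref{table}, we obtain
\begin{align*}
[x_2,x_3][a,b]&=s(f-a,g-b)[x_2,a][x_3,b]-s(f-b,g-a)[x_2,b][x_3,a],\\
[a,-x_1][a_{12},x_3]&=s(e-a)[a,a_{12}][-x_1,x_3]-s(b,c,d)[a,x_3][-x_1,a_{12}],\\
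[x_1,-x_1][x_2,x_3]&=s(g-a,g-b,g-c,g-d)[x_1,x_2][-x_1,x_3]\\
&\qquad-s(f-a,f-b,f-c,f-d)[x_1,x_3][-x_1,x_2],\\
[a,e-a][b,x_2]&=s(f-c,f-d)[a,b][e-a,x_2]-s(f-a,g-b)[a,x_2][e-a,b],\\
[a,1-a][a_{23},x_1]&=s(f-a,g-a)[a,a_{23}][1-a,x_1]-s(b,c,d)[a,x_1][1-a,a_{23}].
\end{align*}
We now insert the values \eqref{adjacent}.

The right side of the first equation is $s(a-b,f-g)$, by \eqref{trig} with $(p,q,r)=(f-a,b-g,a-b)$. So $[x_2,x_3]=s(f-g)=s(2x_3-2x_2)$, and the formula for $[\ell,\ell']$ follows by applying $M$. In particular,
\begin{gather*}
[x_1,x_2]=s(e-f),\qquad[x_1,x_3]=s(e-g),\\
[-x_1,x_3]=-s(f),\qquad[-x_1,x_2]=[a,a_{12}]=-s(g).
\end{gather*}
With these values, the second and third equations become the definitions of $X$ and $Z$.

The fourth equation gives
$$[a,e-a]=-s(b-a,f-c,f-d)-s(f-a,e-a-b,g-b).$$
Put $t=e+g-2a-b$, so that $f+a-c-d=1-t$. By \eqref{trig},
\begin{align*}
s(f-c,f-d)&=s(c-a,d-a)+s(f-a,t),\\
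s(e-a-b,g-b)&=s(e-2a,g-a)-s(b-a,t).
\end{align*}
The terms containing $t$ cancel, leaving $[a,e-a]=-Y$.

Finally, $w_0\vec x=(1-a,1-b,1-c,1-d,2-e,2-f,2-g)$. Hence $[1-a,x_1]=X\circ w_0=X$ and $[1-a,a_{23}]=-Y\circ w_0=Y$. As $[a,a_{23}]=-s(e)$, the fifth equation gives $[a,1-a]=-W$.
\end{proof}

Every pair of distinct vertices is an $M$-translate of one covered by \eqref{adjacent} or Proposition \ref{values}, so \eqref{master} is now explicit. It remains to rescale it to the form required by the theorem.

\subsection{Grouping the gamma factors}

\begin{Definition}
A \emph{hub} is a set $Q$ of three $L$-vertices with distinct indices. Its \emph{members} are these three vertices and the four $K$-vertices that have all three as terms. Let $A[Q]$ be the product of $1/\Gamma(\kappa)$ over the latter four. For a member $\sigma$, we define a hub $Q^\sigma$ as follows. If $\sigma$ is a $K$-vertex, $Q^\sigma$ consists of its three terms outside $Q$. If $Q=\{\sigma,\ell,\ell'\}$, then $Q^\sigma=\{\sigma,-\ell,-\ell'\}$.

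A \emph{route} is a sequence of steps, each from a hub to one of its members or from a member to the hub. The step $\sigma\to Q$ has \emph{weight} $A[Q^\sigma]$, and the step $Q\to\sigma$ has weight $A[-Q^\sigma]$. The weight of a route is the product of the weights of its steps. A route of weight $P$ from a vertex $\sigma$ to a vertex $\tau$ has \emph{excess}
$$E=P\,H(\sigma,\tau)/H(\sigma,\sigma).$$
\end{Definition}

Every hub is an $M$-translate of $Q_0=\{x_1,x_2,x_3\}$, whose members are $a,b,c,d,x_1,x_2,x_3$. Since $A[Q_0]=A(\vec x)$, the weight of every step has the form $A(w\vec x)$.

\begin{Lemma}\label{excess}\
\begin{enumerate}
\item[\rm(a)] A route $\sigma,Q,\tau$ with $\sigma\ne\tau$ has excess $1$ if $\sigma$ and $\tau$ are of the same kind. If they are a $K$-vertex $\kappa$ and an $L$-vertex $\ell$, in either order, the excess is $s(\kappa_{ij})$, where $i,j$ are the indices occurring in $Q\setminus\{\ell\}$.
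\item[\rm(b)] If a route from $\sigma$ to $\rho$ is followed by one from $\rho$ to $\tau$, the total excess is the product of the two excesses and of a \emph{junction factor} $\prod s(\kappa)^{n(\kappa)}$. Here $\kappa$ runs over the cells, and $n(\kappa)$ is the distance from $h_\rho(\kappa)$ to the interval with endpoints $h_\sigma(\kappa)$ and $h_\tau(\kappa)$.
\end{enumerate}
In particular, a route whose consecutive vertices are distinct has the same excess as its reverse.
\end{Lemma}

\begin{proof}
For (a), we may assume that $Q=Q_0$ and $\sigma,\tau\in\{a,b,x_1,x_2\}$. Associate with these four vertices the lines $a,b,e,f$ of the array, and let $p,q$ be the lines of $\sigma,\tau$. The route has weight $A_p\overline A_q$. By \eqref{table}, $h_\tau-h_\sigma$ is $1$ on $p\setminus q$, is $-1$ on $q\setminus p$, and vanishes on the other cells. Thus
$$\frac{H(\sigma,\tau)}{H(\sigma,\sigma)}=\prod_{\kappa\in p\setminus q}\Gamma(\kappa)\prod_{\kappa\in q\setminus p}\Gamma(1-\kappa),\qquad E=\prod_{\kappa\in p\cap q}s(\kappa).$$
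Parallel lines are disjoint, while the lines of $a$ and $x_1$ meet in $a_{23}$. This proves (a).

For (b), the additional factor is $H(\sigma,\tau)H(\rho,\rho)/(H(\sigma,\rho)H(\rho,\tau))$. By \eqref{split}, it is a product of sines with exponents $\min(h_\sigma,h_\tau)+h_\rho-\min(h_\sigma,h_\rho)-\min(h_\rho,h_\tau)$, and this is the stated distance.
\end{proof}

Adjacent vertices are always members of a common hub. When we specify a route by its vertices alone, we use any common hub between vertices of the same kind, and \emph{the common hub with indices $1,2,3$} between vertices of different kinds.

We call a route from $\sigma$ to $\tau$ \emph{admissible} if it has $\delta(\sigma,\tau)$ steps and $\pi E\,[\sigma,\tau]$ is, up to sign, an $M$-translate of
$$S(a)\text{ or }S(e)\ \text{ if }\delta(\sigma,\tau)=2,\qquad\text{some }B_k\ \text{ if }\delta(\sigma,\tau)=4,\qquad C\ \text{ if }\delta(\sigma,\tau)=6.$$
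Admissibility is preserved by reversal and by $M$.

\begin{Lemma}\label{adm}
The following routes are admissible.
\begin{enumerate}
\item[\rm(a)] Every route $\sigma,Q,\tau$ with $\sigma\neq\tau$.
\item[\rm(b)] Every route with vertices $\sigma,\rho,\tau$ and $\delta(\sigma,\tau)=4$ whose marked indices lie in $\{1,2,3\}$. For the sequence of kinds $KKL$ or its reverse, we mark the two indices where the $K$-vertices differ; for $KLK$, the two where they agree; for $KLL$ or its reverse, the indices of the $L$-vertices. For $KKK$ and $LLL$, no index is marked.
\item[\rm(c)] The route with vertices $a,\ a_{12},\ -x_1,\ 1-a$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In (a), vertices of the same kind give $E=1$ and $[\sigma,\tau]=s(\pm2x_i\pm2x_j)$. Vertices of different kinds give $E=s(\kappa_{ij})$ and $[\sigma,\tau]=\pm1$.

In (b), the sequence $LKL$ cannot occur. By Proposition \ref{orbits}, after a possible reversal, an element of $M$ carries $\sigma,\rho,\tau$ to one of the five rows below. If there are marked indices, it carries $\{1,2,3\}$ to the two marked indices of that row and one more. Permutations of the four unmarked indices fix the row, so we may arrange that $\{1,2,3\}$ is preserved. It therefore suffices to treat these rows, and Lemma \ref{excess}, \eqref{table}, and Proposition \ref{values} give
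$$\begin{array}{l|c|c|c}
\sigma,\ \rho,\ \tau&\text{factors from Lemma \ref{excess}(a)}&\text{junction factor}&\pi E\,[\sigma,\tau]\\\hline
a,\ b,\ e-a&1&s(b,e-b)&-B_5\\
a,\ a_{12},\ -x_1&s(f-a)&s(g-a)&B_4\\
a,\ x_2,\ e-a&s(f-a,g-a)&1&-B_2\\
a,\ x_2,\ -x_1&s(f-a)&s(g-a)&B_4\\
x_1,\ x_2,\ -x_1&1&1&B_3
\end{array}$$

The route in (c) extends the second row by a piece of excess $s((1-a)_{23})=s(e-a)$. The new junction factor is 1, because the values 1 and 2 of $h_{-x_1}$ always lie between $h_a$ and $3-h_a$. So $E=s(e-a,f-a,g-a)$ and $\pi E\,[a,1-a]=-C$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By \eqref{equiv}, it suffices to prove (b), (d), and (e) for the representatives $\{\sigma_1,\sigma_2,\sigma_3\}$ of Proposition \ref{orbits}, which we take in the order listed. We choose a center, either a vertex or a hub, and a route from the center to each $\sigma_i$. We call these routes \emph{legs}; a leg may be empty.
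\begin{itemize}
\item \emph{Type 222.} The center is $Q_0$, and each leg is a single step.
\item \emph{Type 224.} Cut the route $\sigma_1,\sigma_2,\sigma_3$ at the center $\sigma_2$.
\item \emph{Type 244.} The center is $Q_0$. Two legs are single steps, and the third is $Q_0,a,a_{12}$ or $Q_0,x_2,-x_1$.
\item \emph{Type 246.} Cut the route of Lemma \ref{adm}(c) at the center $\sigma_2$.
\item \emph{Type 444.} The center is a vertex adjacent to all three: $a$ for the first representative, and $x_2$ for the second. Each leg has two steps.
\end{itemize}
The only marked pairs that arise are $\{1,2\}$ and $\{2,3\}$. So by Lemma \ref{adm}, the route from $\sigma_j$ through the center to $\sigma_k$ is admissible for all $j\ne k$. Let $E_{jk}=E_{kj}$ be its excess.

Suppose that the $i$th leg has $n_i$ steps and weight $P_i$, and that its reverse has weight $\overline P_i$. For $\{i,j,k\}=\{1,2,3\}$, the definition of excess gives
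$$E_{jk}P_i=H(\sigma_j,\sigma_k)\,P_1P_2P_3\,R_j,\qquad\text{where}\quad R_j=\frac{\overline P_j}{P_j\,H(\sigma_j,\sigma_j)}.$$
Since $E_{jk}=E_{kj}$, we have $R_1=R_2=R_3$. Multiplying \eqref{master} by $\pi P_1P_2P_3R_1$ therefore yields \eqref{rel}, with
\begin{equation}\label{gamma}
\gamma_i=\bigl(\pi E_{jk}[\sigma_j,\sigma_k]\bigr)\,P_i\qquad\text{for }(i,j,k)=(1,2,3),\ (2,3,1),\ (3,1,2).
\end{equation}

Put $\delta_{jk}=\delta(\sigma_j,\sigma_k)=n_j+n_k$. By admissibility, the first factor in \eqref{gamma} is, up to sign, one of the allowed functions $S(z)$, $B_k(w\vec x)$, $C(w\vec x)$, and it has width $2^{\delta_{jk}/2-1}$ and length $4\delta_{jk}-6$. The second factor is a product of $n_i\le4$ functions $A(w\vec x)$. This proves (b) and (d). The length of $\gamma_i$ is
$$4(n_j+n_k)-6+4n_i=2(\delta_{12}+\delta_{13}+\delta_{23})-6,$$
which proves (e).\qed

\begin{Remark}
For the triple $\{a,x_2,-x_1\}$, with hubs $Q_0$ and $\{-x_1,x_2,x_3\}$, formula \eqref{gamma} gives
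$$S(g)A_f\overline A_a\,J_a-B_4\,J_{x_2}+S(f-a)\overline A_gA_1\,J_{-x_1}=0.$$
This is the relation called Orbit 2 $(K,L,L)$ in \cite{GMS}.
\end{Remark}

\end{document}
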